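# Additive Models with an Unknown Link: Minimax Rates in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study regression models in which an unknown increasing link is applied to a linear or additive function of the covariates. The estimators known to attain the minimax rates in these models either search a nonconvex class or rely on special properties of the design. We show that $O(\log n)$ convex programs suffice when the slope of the link is bounded above and below. Each program is a sparse additive regression in the sense of Ravikumar, Lafferty, Liu and Wasserman, with the previous fit as one extra covariate. For single index and additive models the guarantees hold for every distribution of the covariates. For their sparse versions they hold under a sparse eigenvalue condition on conditional variances. No initial estimate is needed, and the link and the index need not be identifiable.

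*Keywords:* single index model, additive model, unknown link, sparsity, minimax rate.

## 1. Introduction

Much is known about the statistical difficulty of regression models of the form
$$
Y_i=u\big(F(X_i)\big)+\epsilon_i,\qquad i=1,\dots,n,\tag{1}
$$
where $X_i\in\mathbb R^p$ and both $u$ and $F$ are unknown. When $F$ is linear this is the single index model. When $F(x)=\sum_j f_j(x_j)$ it is the additive model with unknown link. One-dimensional rates of convergence are attainable in both cases; see Gaïffas and Lecué (2007), Alquier and Biau (2013) and Balabdaoui, Durot and Jankowski (2019) for the first, and Horowitz and Mammen (2007) for the second. These estimators use a net over the sphere, a Gibbs posterior, or the global minimum of a nonconvex criterion. None is known to be computable in time polynomial in $n$ and $p$.

Efficient algorithms have given up either the rate or the generality of the design. The Isotron of Kalai and Sastry (2009) handles monotone Lipschitz links and any bounded design. Its refinement by Kakade et al. (2011) has squared error $(p/n)^{1/3}$ or $n^{-1/4}$, up to logarithms. Work on omniprediction brings this to about $n^{-1/2}$ (Okoroafor, Kleinberg and Kim, 2025; Hu, Tian and Yang, 2025, for bi-Lipschitz links). Faster rates are available for Gaussian designs (Plan and Vershynin, 2016), under a linear conditional mean assumption (Lanteri, Maggioni and Vigogna, 2022), and for regular designs in fixed dimension (Hristache, Juditsky and Spokoiny, 2001). Dai et al. (2022) reach $n^{-2/3}$, up to logarithms, for a sparse linear index, assuming a quantitative identifiability condition. To our knowledge it has remained open whether the minimax rate can be attained in polynomial time for a general design, even when the slope of $u$ is bounded above and below.

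In this paper we answer that question affirmatively, using the sparse additive models (SpAM) of Ravikumar et al. (2009). Write $m=u\circ F$ and $g(z)=z-u^{-1}(z)$. Then
$$
m(x)=g\big(m(x)\big)+F(x).\tag{2}
$$
Thus $m$ is an additive function of the covariates *and of itself*, and after rescaling $F$ the map $g$ is a contraction. We fit an additive model repeatedly, each time with the last fit in place of $m$ on the right.

The new covariate is nearly a function of the old ones, so one cannot assume restricted eigenvalues for the enlarged design. Two features of SpAM get around this. Its penalty, a sum of $L_2$ norms, gives risk bounds with no condition on the dependence among covariates. The penalty is also separate from the smoothing, so it can be lifted from chosen components while they are still smoothed.

Let $\gamma\ge1$ be the smoothness of the link, $\beta>0$ that of the $f_j$, and $s$ the number of relevant variables. In polynomial time we obtain the following bounds on the squared risk.

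| Form of $F$ | Design | Risk, up to a constant |
|---|---|---|
| linear | arbitrary | $p/n+n^{-2\gamma/(2\gamma+1)}$ |
| additive, $p$ fixed | arbitrary | $n^{-2\beta/(2\beta+1)}+n^{-2\gamma/(2\gamma+1)}$ |
| sparse linear | condition (D) | $s\log(np)/n+n^{-2\gamma/(2\gamma+1)}$ |
| sparse additive | condition (D) | $s\,n^{-2\beta/(2\beta+1)}+s\log p/n+n^{-2\gamma/(2\gamma+1)}$ |

All four are minimax in the ranges given in Section 4.3. Apart from its final term, the last line is the rate for a known identity link (Koltchinskii and Yuan, 2010; Raskutti, Wainwright and Yu, 2012).

Section 2 fixes notation and Section 3 derives the algorithm. Section 4 states the upper and lower bounds, and Section 5 discusses their limits. All proofs are in Section 6.

## 2. Notation and Assumptions

The pairs $(X_i,Y_i)$ are independent copies of $(X,Y)$, where $X$ has law $P$ on a known set $\mathcal X\subset\mathbb R^p$. The regression function $m$ takes values in $[0,1]$. The noise $\epsilon=Y-m(X)$ satisfies $\mathbb E(e^{t\epsilon}\mid X)\le e^{\sigma^2t^2/2}$ for all $t$. We write $\|\cdot\|$ for the norm of $L_2(P)$ and $\|\cdot\|_2$ for that of $L_2[0,1]$. The point of $[0,1]$ nearest to $t$ is $[t]$.

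Fix $\kappa\ge4$, put $\rho=1-1/\kappa$, and assume $n\ge8\kappa$. We say that $m$ has *inverse link $v$ and index $F$* if
$$
v(m(x))=F(x)\ \text{ on }\mathcal X,\qquad v(0)=0,\qquad \frac2\kappa\le\frac{v(z')-v(z)}{z'-z}\le1\quad(0\le z<z'\le1).\tag{3}
$$
Since $F$ may be shifted and rescaled, this says only that the slopes of $v$ vary by a factor of at most $\kappa/2$. It implies $0\le F\le1$. The Hölder class $\Sigma(\gamma,L)$ consists of the functions on $[0,1]$ whose derivative of order $k=\lceil\gamma\rceil-1$ is $(\gamma-k)$-Hölder with constant $L$.

The algorithm uses two compact convex sets of functions.

- The set $\mathcal G$ lies in a space of dimension $d_0$. Its members are $\rho$-Lipschitz on $[0,1]$ and vanish at $0$.
- The set $\mathcal F$ lies in a space of dimension $D$. Its members satisfy $|F|\le B$ on $\mathcal X$.

Put $H=B+1$ and $\tau=\max(2\sigma,18H)$. Our main theorems do not assume (3). They measure the failure of (2) by the *defect*
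$$
\omega(g,F)=\|m-g\circ m-F\| .
$$
If $m^\circ:\mathcal X\to[0,1]$ solves (2) with the pair $(g,F)\in\mathcal G\times\mathcal F$, then $\omega(g,F)\le2\|m-m^\circ\|$.

For a $\rho$-Lipschitz $g$, let $u_g(t)$ be the unique fixed point of $z\mapsto[g(z)+t]$ in $[0,1]$. The function $u_g$ is the inverse of $z-g(z)$, extended by constants. It is nondecreasing and $\kappa$-Lipschitz.

## 3. Additive Fitting with Feedback

We first describe the iteration when $P$ is known, and then replace each step by a penalized least squares fit.

*Population version.* Given a current guess $\mu$, regress $Y$ on $\mu(X)$ and $X$ over the convex set of functions $g\circ\mu+F$.

**Theorem 1.** *Let $\mu:\mathcal X\to[0,1]$ be measurable. For every $(g,F)\in\mathcal G\times\mathcal F$,*
$$
\|g\circ\mu+F-m\|^2\le\rho\,\|\mu-m\|^2+\kappa\,\omega(g,F)^2 .\tag{4}
$$
*For $\rho$-Lipschitz $g$ and any $F\in L_2(P)$,*
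$$
\|u_g\circ F-m\|\le\kappa\,\omega(g,F).\tag{5}
$$

By (4) the population iteration converges geometrically from any starting point, down to the level of the smallest defect. By (5) any pair with a small defect gives an accurate estimate of the form (1).

*Basis functions.* Let $V$ be the space of functions on $[0,1]$ that integrate to zero and are polynomials of degree less than $r$ on each of $M$ equal bins. Its dimension is at most $d=rM$. For $\mathcal X=[0,1]^p$ define
$$
\mathcal F_V=\Big\{F=\alpha+\sum_{j=1}^pf_j(x_j):\ f_j\in V,\ \sup_{\mathcal X}|F|\le B\Big\}.
$$
The choice $M=1$, $r=2$ gives affine functions. For $\mathcal G$ we use continuous piecewise polynomials with $g(0)=0$ and $|g'|\le\rho$.

*Data version.* Each step uses a fresh batch. Early errors are contracted many times, so early batches can be small. Let $q=1-1/(8\kappa)$, let $T$ be the largest integer with $q^{T-1}n\ge8\kappa$, and take disjoint batches of sizes
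$$
n_k=\big\lfloor q^{T-k}n/(8\kappa)\big\rfloor,\qquad k=1,\dots,T .
$$
Then $\sum_kn_k\le n$ and $T\le1+8\kappa\log n$.

> **SpAM with feedback**
>
> *Initialize* $\mu_0\equiv1/2$ and $A_0=\emptyset$. *For* $k=1,\dots,T$:
>
> 1. Fit: let $(\hat g_k,\hat F_k)$ minimize over $\mathcal G\times\mathcal F$, to within $n^{-2}$,
> $$\frac1{n_k}\sum_{i\in\text{batch }k}\Big(Y_i-g(\mu_{k-1}(X_i))-F(X_i)\Big)^2+\lambda_k\sum_{j\notin A_{k-1}}\|f_j\|_2 .$$
> 2. Feed back: set $\hat h_k=\hat g_k\circ\mu_{k-1}+\hat F_k$ and $\mu_k=[\hat h_k]$.
> 3. Release: let $A_k$ index the $s$ components of $\hat F_k$ with the largest norms $\|\cdot\|_2$.
>
> *Output* $\hat m=u_{\hat g_T}\circ\hat F_T$.

The *unpenalized* algorithm drops the penalty and step 3, and allows any $\mathcal F$. The *sparse* algorithm uses $\mathcal F=\mathcal F_V$.

Step 1 is convex. The constraint in $\mathcal F_V$ reads $\alpha+\sum_j\sup f_j\le B$ and $\alpha+\sum_j\inf f_j\ge-B$. Like the constraint in $\mathcal G$, it reduces to inequalities for univariate polynomials on intervals, which are semidefinite representable (Nesterov, 2000). For affine functions on a ball, the constraint is a second order cone. So for all the classes used below, the running time is polynomial in $n$, $p$, $\kappa$ and the dimensions $d_0,D$. The link $u_{\hat g_T}$ is evaluated by bisection.

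*Connection with calibration.* The closest algorithm we know is the calibrated least squares method of Agarwal et al. (2014). It alternates a linear fit with a regression on the current predictions, and has training error $O(1/k)$ after $k$ steps on noiseless data. Gollakota et al. (2023) showed that a calibrated predictor whose residual is nearly uncorrelated with linear functions learns single index models. Both arguments rest on the inverse link, as does (2), and fitting a transformation together with an additive model goes back to Breiman and Friedman (1985). Step 3 follows the multistage relaxation of Zhang (2010). What we add is the combination of the contraction (4) with a risk bound whose leading constant is one, together with a selection argument that does not identify the link.

## 4. Theoretical Properties

### 4.1. Arbitrary designs

**Theorem 2.** *For every $P$, the unpenalized algorithm satisfies*
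$$
\mathbb E\|\hat m-m\|^2\le C\kappa^4\Big\{\min_{\mathcal G\times\mathcal F}\omega(g,F)^2+\frac{\tau^2(d_0+D)}n\Big\},
$$
*where $C$ is an absolute constant.*

In the corollaries, $\mathcal G$ has degree $\max(1,\lceil\gamma\rceil-1)$ and $\max(M_*,\lceil n^{1/(2\gamma+1)}\rceil)$ equal bins, for a constant $M_*=M_*(\gamma,L,\kappa)$. We take $B=1$ for affine indices, and $r=\lceil\beta\rceil$, $B=r+1$ for additive ones. Constants may depend on $\kappa,\sigma,\beta,\gamma,L$, and in Section 4.2 also on the constants in (D).

**Corollary 1.** *Suppose that (3) holds with $v\in\Sigma(\gamma,L)$, $\gamma\ge1$, and let $P$ be arbitrary.*

*(a) If $\mathcal X$ is a Euclidean ball or a cube and $F$ is affine, then*
$$
\mathbb E\|\hat m-m\|^2\le C\{p/n+n^{-2\gamma/(2\gamma+1)}\}.
$$

*(b) If $\mathcal X=[0,1]^p$ and $F$ is additive with components in $\Sigma(\beta,L)$, then with $M=\lceil(pn)^{1/(2\beta+1)}\rceil$,*
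$$
\mathbb E\|\hat m-m\|^2\le C\{p^{(2\beta+2)/(2\beta+1)}n^{-2\beta/(2\beta+1)}+n^{-2\gamma/(2\gamma+1)}\}.
$$

### 4.2. Sparse models

Under a complexity assumption, fast sparse rates in polynomial time require a condition on the design even for the identity link (Zhang, Wainwright and Jordan, 2014). Ours involves only the original covariates.

**Condition (D) of order $K$.** Each bin has probability at most $C_0/M$ under each $X_j$. For all disjoint $J,J'\subset\{1,\dots,p\}$ with $|J|\le K$ and $|J'|\le s$, and all $f_j\in V$,
$$
C_{\min}\sum_{j\in J}\|f_j\|_2^2\ \le\ \mathbb E\operatorname{Var}\Big(\sum_{j\in J}f_j(X_j)\,\Big|\,X_{J'}\Big)\ \le\ C_{\max}\sum_{j\in J}\|f_j\|_2^2 .\tag{6}
$$
Here $C_{\min}>0$, and $J'$ may be empty.

For example, let $X_j=\Phi(Z_j)$, where $\Phi$ is the normal distribution function and $Z$ is Gaussian with standard marginals. If every $K+s$ coordinates of $Z$ have a correlation matrix with eigenvalues in $[C_{\min},C_{\max}]$, then (D) holds with $C_0=1$. In this example (6) holds for all square integrable $f_j$ that integrate to zero.

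Put $\ell=\log(np)$, assume $M\le n$, and choose
$$
\lambda_k=28\,\tau r\sqrt{\frac{d+\ell}{n_k}\Big(C_0+\frac{d\ell}{n_k}\Big)} .\tag{7}
$$

**Theorem 3.** *There is a constant $C_*=C_*(\kappa,C_{\min},C_{\max})$ with the following property. Suppose that (D) holds with order $K\ge C_*s$. Then for every $g^\circ\in\mathcal G$ and every $F^\circ\in\mathcal F_V$ with at most $s$ nonzero components, the sparse algorithm satisfies*
$$
\mathbb E\|\hat m-m\|^2\le C\Big\{\omega(g^\circ,F^\circ)^2+\frac{d_0}n+\frac{s(d+\ell)}n\Big(1+\frac{d\ell}n\Big)\Big\}.
$$
*The constant $C$ depends only on $\kappa,B,\sigma,r,C_0,C_{\min},C_{\max}$.*

No lower bound on the sizes of the nonzero components is required.

**Corollary 2.** *Suppose that (3) holds on $[0,1]^p$ with $v\in\Sigma(\gamma,L)$, $\gamma\ge1$, that $F$ depends on at most $s$ variables, and that (D) holds with order $K\ge C_*s$.*

*(a) If $F$ is affine, then with $M=1$ and $r=2$,*
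$$
\mathbb E\|\hat m-m\|^2\le C\{s\log(np)/n+n^{-2\gamma/(2\gamma+1)}\}.
$$

*(b) Let $F$ be additive with components in $\Sigma(\beta,L)$. Suppose that the upper bound in (6) holds for all bounded $f_j$, and that $\log p\le n^{2\beta/(2\beta+1)}$. Then with $M=\lceil n^{1/(2\beta+1)}\rceil$,*
$$
\mathbb E\|\hat m-m\|^2\le C\{s\,n^{-2\beta/(2\beta+1)}+s\log p/n+n^{-2\gamma/(2\gamma+1)}\}.
$$

### 4.3. Lower bounds

The constructions here are standard. We record them because our classes carry boundedness constraints.

**Proposition 1.** *Let $X$ be uniform on $[0,1]^p$, let $\epsilon\sim N(0,1)$ be independent of $X$, and let $L\ge1$, $s\le p$ and $s^2\log(ep/s)\le n$. Over the class in Corollary 2(a), every estimator has maximal risk at least*
$$
c\,\{s\log(ep/s)/n+n^{-2\gamma/(2\gamma+1)}\}.
$$
*If also $s\le n^{\beta/(2\beta+1)}$, then over the class in Corollary 2(b) the term $c\,s\,n^{-2\beta/(2\beta+1)}$ may be added. Here $c=c(\beta,\gamma)>0$.*

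Taking $s=p$ shows that Corollary 1(a) is minimax on the cube for $p\le\sqrt n$, and that Corollary 1(b) is minimax for fixed $p$. In the range of the proposition, Corollary 2 is minimax when $s\le p^{1-a}$ for a fixed $a>0$, with $p\ge n^a$ in part (a).

## 5. Discussion

When the slope of the link is bounded above and below, not knowing the link adds only the cost of one univariate regression, and the computation remains polynomial.

We do not cover links with flat pieces, for which the guarantees of the Isotron and its successors still apply. Some such restriction may be unavoidable. Margin halfspaces with random label noise form a single index model with a flat link, and Diakonikolas et al. (2023) give statistical query evidence that efficient algorithms cannot attain fast rates there. We prove no computational lower bound here.

Our other assumptions could perhaps be weakened. The index is bounded on the whole of $\mathcal X$. Condition (D) is stronger than an ordinary sparse eigenvalue condition, because it limits nonlinear prediction from $X_{J'}$. The tuning uses $\kappa$, $\sigma$, $s$, $C_0$ and the smoothness, and we have not tried to optimize the power of $\kappa$.

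Finally, our results concern prediction. When the index is identifiable, $\hat F_T$ is a natural starting point for efficient semiparametric inference, which we leave for future work.

## 6. Proofs

**Proof of Theorem 1.** We have
$$
g\circ\mu+F-m=(g\circ\mu-g\circ m)-(m-g\circ m-F),
$$
and the norm of this is at most $\rho\|\mu-m\|+(1-\rho)\kappa\,\omega(g,F)$. Convexity of the square gives (4).

For $z\in[0,1]$ and $t\in\mathbb R$,
$$
|u_g(t)-z|\le\big|[g(u_g(t))+t]-[g(z)+t]\big|+\big|[g(z)+t]-z\big|\le\rho|u_g(t)-z|+|z-g(z)-t| .
$$
Take $z=m(x)$ and $t=F(x)$ to obtain (5). ∎

The next lemma analyzes one fit by the offset method of Liang, Rakhlin and Sridharan (2015). It uses the following contraction inequality (Meir and Zhang, 2003). Let $\zeta_i$ be independent uniform signs and let the $\phi_i$ be $\Lambda$-Lipschitz. Then for any functions $c$ and $t_i$,
$$
\mathbb E\sup_\theta\Big\{c(\theta)+\sum_i\zeta_i\phi_i(t_i(\theta))\Big\}\le\mathbb E\sup_\theta\Big\{c(\theta)+\Lambda\sum_i\zeta_it_i(\theta)\Big\}.\tag{8}
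$$

Fix $\mu:\mathcal X\to[0,1]$ and a set $A$ with $|A|\le s$. For $\theta=(g,F)$ write $h_\theta=g\circ\mu+F$, so that $|h_\theta|\le H$ on $\mathcal G\times\mathcal F$. In the sparse case put $\Omega(\theta)=\sum_{j\notin A}\|f_j\|_2$ and $D_0=d_0+1+sd$. In the unpenalized case put $\Omega=0$ and $D_0=d_0+D$.

**Lemma 1.** *Let $\hat\theta$ be the result of step 1 on a batch of size $N\le n$. In the sparse case, let $\lambda$ be given by (7) with $n_k=N$, and assume the bound on bin probabilities in (D). Then for every $\theta^\circ\in\mathcal G\times\mathcal F$,*
$$
\mathbb E\Big\{\|h_{\hat\theta}-m\|^2+\frac\lambda2\Omega(\hat\theta)\Big\}\le\|h_{\theta^\circ}-m\|^2+\frac{3\lambda}2\Omega(\theta^\circ)+\frac{4\tau^2D_0}N .
$$

*Proof.* Let $P_N$ be the empirical measure of the batch, with inner product $\langle\cdot,\cdot\rangle_N$ and norm $\|\cdot\|_N$. Put $\Delta_\theta=h_\theta-h_{\theta^\circ}$ and $e=m-h_{\theta^\circ}$. Both are bounded by $2H$. Abbreviate $\Delta=\Delta_{\hat\theta}$.

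*Basic inequality.* Let $Q$ be the objective and $\theta^*$ an exact minimizer. First order optimality gives $Q(\theta)\ge Q(\theta^*)+\|h_\theta-h_{\theta^*}\|_N^2$ for all feasible $\theta$. Hence $\|h_{\hat\theta}-h_{\theta^*}\|_N\le1/n$, and
$$
Q(\hat\theta)+\|\Delta\|_N^2\le Q(\theta^\circ)+5H/n .
$$
Since $Y-h_{\theta^\circ}=\epsilon+e$, this reads
$$
\lambda\Omega(\hat\theta)-\lambda\Omega(\theta^\circ)\le P_N(2\epsilon\Delta+2e\Delta-2\Delta^2)+5H/n .
$$
Add the identity $\|h_{\hat\theta}-m\|^2-\|e\|^2=P(\Delta^2-2e\Delta)$, and use $\Omega(\hat\theta-\theta^\circ)\le\Omega(\hat\theta)+\Omega(\theta^\circ)$. This gives
$$
\|h_{\hat\theta}-m\|^2+\frac\lambda2\Omega(\hat\theta)-\|e\|^2-\frac{3\lambda}2\Omega(\theta^\circ)\le U(2\epsilon)+U'+\frac{5H}n,\tag{9}
$$
where, with suprema over $\mathcal G\times\mathcal F$,
$$
U(\xi)=\sup_\theta\Big\{\langle\xi,\Delta_\theta\rangle_N-\tfrac12\|\Delta_\theta\|_N^2-\tfrac\lambda4\Omega(\theta-\theta^\circ)\Big\},
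$$
$$
U'=\sup_\theta\Big\{(P-P_N)\big(\tfrac54\Delta_\theta^2-2e\Delta_\theta\big)-\tfrac14(P+P_N)\Delta_\theta^2-\tfrac\lambda4\Omega(\theta-\theta^\circ)\Big\}.
$$

*Symmetrization.* By Jensen's inequality, replacing $P$ with the empirical measure $P_N'$ of an independent batch can only increase $\mathbb EU'$. Exchange the $i$th points of the two batches according to a random sign $\zeta_i$. This leaves $(P_N'+P_N)\Delta_\theta^2$ unchanged. Splitting the supremum into two halves with the same law,
$$
\mathbb EU'\le2\,\mathbb E\sup_\theta\Big\{P_N\zeta\big(\tfrac54\Delta_\theta^2-2e\Delta_\theta\big)-\tfrac14\|\Delta_\theta\|_N^2-\tfrac\lambda8\Omega(\theta-\theta^\circ)\Big\}.
$$
The map $t\mapsto\frac54t^2-2e(x)t$ is $9H$-Lipschitz on $[-2H,2H]$. So (8) gives $\mathbb EU'\le\mathbb EU(18H\zeta)$.

*The linear process.* Let $\xi$ be $2\epsilon$ or $18H\zeta$. Given the design, its coordinates are independent, centered and sub-Gaussian with parameter $\tau$. Let $\Pi$ be the orthogonal projection of $\mathbb R^N$ onto the span of the unpenalized terms, evaluated on the batch. Its rank is at most $D_0$. Let $\Pi_j$ be the projection onto $\{(f(X_{ij}))_i:f\in V\}$. Then
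$$
\langle\xi,\Delta_\theta\rangle_N-\tfrac12\|\Delta_\theta\|_N^2\le\tfrac12\|\Pi\xi\|_N^2+\sum_{j\notin A}\|\Pi_j(I-\Pi)\xi\|_N\,\|f_j-f_j^\circ\|_N ,\tag{10}
$$
and $\mathbb E\|\Pi\xi\|_N^2\le\tau^2D_0/N$. In the unpenalized case the sum is absent. In the sparse case we need two estimates.

First, the unit sphere in the range of $\Pi_j$ has a $\frac12$-net of size at most $5^d$. The sub-Gaussian tail bound and a union bound over the nets show that, with probability at least $1-n^{-2}$,
$$
\max_j\|\Pi_j(I-\Pi)\xi\|_N^2\le\frac{8\tau^2\{d\log5+\log(pn^2)\}}N\le\frac{16\tau^2(d+\ell)}N .
$$

Second, expansion in Legendre polynomials shows that on each bin $I$,
$$
\sup_If^2\le r^2M\int_If^2\qquad\text{for every polynomial $f$ of degree less than $r$.}\tag{11}
$$
The number of points in a given bin has exponential moment at most $\exp(2NC_0/M)$. So it exceeds $2NC_0/M+3\ell$ with probability at most $e^{-3\ell}$. There are $pM\le pn$ bins. With probability at least $1-n^{-2}$, therefore, for every $j$ and every $f\in V$,
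$$
\|f(X_j)\|_N^2\le3r^2(C_0+d\ell/N)\,\|f\|_2^2 .
$$

When both estimates hold, (7) makes the sum in (10) at most $\frac\lambda4\Omega(\theta-\theta^\circ)$. Otherwise we use $U(\xi)\le2H\|\xi\|_N$. By Cauchy–Schwarz, this event contributes at most $2\sqrt2H\tau/n\le\tau^2/n$ to the expectation. In both cases of the lemma,
$$
\mathbb EU(\xi)\le\frac{\tau^2D_0}{2N}+\frac{\tau^2}n .
$$
Substitute into (9) and use $5H\le\tau^2$. ∎

**Lemma 2.** *Let $\nu=1-1/(2\kappa)$. Suppose that nonnegative numbers satisfy $z_k\le\nu z_{k-1}+c_0+c_1/n_k+c_2/n_k^2$ for $1\le k\le T$. Then, for an absolute constant $C$,*
$$
z_{T-1}+z_T\le C\{\kappa^2z_0/n^2+\kappa c_0+\kappa^2c_1/n+\kappa^3c_2/n^2\}.
$$

*Proof.* We have $n_k\ge q^{T-k}n/(16\kappa)$ and $\nu/q^2\le1-1/(4\kappa)$. Hence
$$
\sum_{k\le T}\nu^{T-k}n_k^{-i}\le4\kappa(16\kappa/n)^i,\qquad i=1,2 .
$$
Also $\nu^T\le q^{2T}<(8\kappa/n)^2$ and $\sum_{j\ge0}\nu^j=2\kappa$. Unrolling the recursion bounds $z_T$. The resulting bound, multiplied by $1/\nu\le2$, also bounds $z_{T-1}$. ∎

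**Proof of Theorem 2.** Put $\delta_0=\|\mu_0-m\|$, $\delta_k=\|\hat h_k-m\|$ and $x_k=\mathbb E\delta_k^2$. Clipping does not increase the distance to $m$, so $\|\mu_k-m\|\le\delta_k$. It follows that
$$
\omega(\hat g_k,\hat F_k)\le\|m-\hat h_k\|+\|\hat g_k\circ\mu_{k-1}-\hat g_k\circ m\|\le\delta_k+\delta_{k-1}.\tag{12}
$$
Together with (5), this gives, for either version of the algorithm,
$$
\mathbb E\|\hat m-m\|^2\le2\kappa^2(x_{T-1}+x_T).\tag{13}
$$

Let $\theta^\circ$ minimize the defect, and call the minimum $\omega$. Apply Lemma 1 conditionally on the first $k-1$ batches, and then (4):
$$
x_k\le\rho x_{k-1}+\kappa\omega^2+4\tau^2(d_0+D)/n_k .
$$
Since $\rho\le\nu$ and $x_0\le1$, Lemma 2 and (13) finish the proof. ∎

For Theorem 3 we must show that step 3 releases the important variables. The reason is that two approximate solutions of (2) depend on nearly the same variables, even if their links are very different. For a set $J'$ define the seminorm
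$$
|F|_{J'}=\{\mathbb E\operatorname{Var}(F(X)\mid X_{J'})\}^{1/2}.
$$
This is the distance from $F$ to the functions of $X_{J'}$. It is at most the standard deviation $|F|_\emptyset$.

**Lemma 3.** *If $g_1,g_2$ are $\rho$-Lipschitz and $F_2$ depends only on $x_{J'}$, then*
$$
|F_1|_{J'}\le\omega(g_1,F_1)+2\kappa\,\omega(g_2,F_2).
$$

*Proof.* The function $\chi=u_{g_2}\circ F_2$ depends only on $x_{J'}$, and $\|\chi-m\|\le\kappa\,\omega(g_2,F_2)$ by (5). Since $z-g_1(z)$ is $2$-Lipschitz,
$$
\|F_1-(\chi-g_1\circ\chi)\|\le\omega(g_1,F_1)+2\|\chi-m\|. \qquad∎
$$

**Lemma 4.** *Assume (D) with order $K\ge2s$. Let $(g^\circ,F^\circ)$ be as in Theorem 3, with defect $\omega$. Let $(g,F)\in\mathcal G\times\mathcal F_V$ have defect $\omega'$, and let $A'$ index its $s$ largest components. For any $A$ with $|A|\le s$, put $R=\sum_{j\notin A}\|f_j\|_2$. Then*
$$
\sum_{j\notin A'}\|f_j^\circ\|_2\le C_1\sqrt s\,\big(\omega+\omega'+R/\sqrt K\big),
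$$
*where $C_1=C_1(\kappa,C_{\min},C_{\max})$.*

*Proof.* Let $S$ index the nonzero components of $F^\circ$. Put $a_j=\|f_j\|_2$, and write $F_J=\sum_{j\in J}f_j$.

We begin with the blocking argument of Candès, Romberg and Tao (2006). Arrange the indices outside $A'$ in decreasing order of $a_j$, and cut them into consecutive blocks $J_0,J_1,\dots$ of size $K-s$, the last possibly shorter. Put $J=A'\cup J_0$. The Euclidean norm of $a$ on $J_{i+1}$ is at most $(K-s)^{-1/2}\sum_{j\in J_i}a_j$. Also $\sum_{j\notin A'}a_j\le R$. Applying the upper bound in (6) to each block gives
$$
t:=|F_{J^c}|_\emptyset\le\sqrt{2C_{\max}/K}\;R .
$$

Lemma 3, with $F_1=F$ and $F_2=F^\circ$, gives $|F|_S\le\omega'+2\kappa\omega$. Components in $S$ do not affect $|\cdot|_S$. The lower bound in (6) therefore yields
$$
\Big(C_{\min}\sum_{j\in J\setminus S}a_j^2\Big)^{1/2}\le|F_J|_S\le\omega'+2\kappa\omega+t .
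$$
Since $A'$ holds the $s$ largest components and $|S|\le s$, we have $\sum_{J\setminus A'}a_j^2\le\sum_{J\setminus S}a_j^2$. By the upper bound in (6),
$$
t':=|F_{(A')^c}|_\emptyset\le t+\sqrt{C_{\max}/C_{\min}}\,(\omega'+2\kappa\omega+t).
$$

Now let $F_2$ be $F$ with $F_{(A')^c}$ replaced by its mean under $P$. It depends only on $x_{A'}$, and $\omega(g,F_2)\le\omega'+t'$. Lemma 3 with $F_1=F^\circ$, followed by the lower bound in (6), gives
$$
\Big(C_{\min}\sum_{j\in S\setminus A'}\|f_j^\circ\|_2^2\Big)^{1/2}\le|F^\circ|_{A'}\le\omega+2\kappa(\omega'+t').
$$
The claim follows from Cauchy–Schwarz and the bounds on $t$ and $t'$. ∎

**Proof of Theorem 3.** Let $\omega=\omega(g^\circ,F^\circ)$, and keep the notation $\delta_k,x_k$. Write $\hat f_{kj}$ for the components of $\hat F_k$, set $\lambda_{T+1}=\lambda_T$, and define
$$
y_k=\lambda_{k+1}\,\mathbb E\sum_{j\notin A_k}\|f_j^\circ\|_2,\qquad
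w_k=\frac{\lambda_k}2\,\mathbb E\sum_{j\notin A_{k-1}}\|\hat f_{kj}\|_2,\qquad
b_k=\omega^2+\frac{d_0}{n_k}+s\lambda_k^2 .
$$
Both $\mu_{k-1}$ and $A_{k-1}$ are determined by earlier batches, and $\tau^2d/n_k\le\lambda_k^2$. So Lemma 1 and (4) give
$$
x_k+w_k\le\rho x_{k-1}+\tfrac32y_{k-1}+Cb_k .\tag{14}
$$

Put $\eta=1/(12\kappa)$ and $C_*=\max\{2,(2C_1/\eta)^2\}$, so that $C_1\sqrt{s/K}\le\eta/2$. Apply Lemma 4 to $(\hat g_k,\hat F_k)$ with $A=A_{k-1}$, and bound its defect by (12). Multiply by $\lambda_{k+1}\le\lambda_k$ and take expectations. Using
$$
C_1\sqrt s\,\lambda_k\delta\le\eta\delta^2+C_1^2s\lambda_k^2/(4\eta)
$$
for $\delta=\omega,\ \delta_{k-1},\ \delta_k$, we obtain
$$
y_k\le\eta(x_{k-1}+x_k+w_k)+Cb_k\le2\eta(x_{k-1}+y_{k-1})+Cb_k .\tag{15}
$$
The second inequality uses (14).

Let $z_k=x_k+3y_k$. We have $\rho+6\eta=\nu$ and $\frac32+6\eta\le3\nu$. So (14) and (15) give
$$
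z_k\le\nu z_{k-1}+Cb_k .
$$

The oscillation of an additive function on the cube is the sum of the oscillations of its components. Hence $\sum_j\|f_j^\circ\|_2\le2B$, and $z_0\le1+6B\lambda_1\le C(d+\ell)d\ell$. By (7), Lemma 2 applies with
$$
c_0=C\omega^2,\qquad c_1=C\{d_0+s(d+\ell)\},\qquad c_2=Cs(d+\ell)d\ell .
$$
Inequality (13) completes the proof. ∎

**Proof of Corollaries 1 and 2.** Under (3), the function $g(z)=z-v(z)$ has slopes in $[0,1-2/\kappa]$ and satisfies (2). Let $M_0$ be the number of bins for $\mathcal G$, so that $d_0\le CM_0$. On each bin, interpolate $g$ at equally spaced nodes that include both endpoints, and call the result $g^\circ$.

Interpolation reproduces polynomials, so Taylor's theorem gives $\sup|g-g^\circ|\le CM_0^{-\gamma}$. If $\gamma\le2$, then $g^\circ$ is piecewise linear and its slopes are difference quotients of $g$. If $\gamma>2$, Taylor's theorem also gives $\sup|g'-(g^\circ)'|\le CM_0^{1-\gamma}$, which is at most $1/\kappa$ once $M_0\ge M_*$. In both cases $g^\circ\in\mathcal G$. For any $F^\circ$,
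$$
\omega(g^\circ,F^\circ)^2+d_0/n\le2\|F-F^\circ\|^2+Cn^{-2\gamma/(2\gamma+1)} .
$$

For affine $F$ take $F^\circ=F$. This proves part (a) of both corollaries; Corollary 2(a) is trivial when $\ell>n$, since the loss is at most one.

For additive $F$, let $\tilde f_j$ be the $L_2[0,1]$ projection of $f_j$ onto $V$ plus the constants. By (11), this projection has norm at most $r$ in the supremum norm. Hence $\sup|f_j-\tilde f_j|\le CM^{-\beta}$, and the oscillation of $\tilde f_j$ is at most $r$ times that of $f_j$. Let $F^\circ$ be $\sum_j\tilde f_j$, shifted to have the same mean as $F$ under $P$. Since $0\le F\le1$, we get $|F^\circ|\le r+1$, so $F^\circ\in\mathcal F_V$.

The triangle inequality gives $\|F-F^\circ\|\le CpM^{-\beta}$. With $D\le1+prM$, this proves Corollary 1(b). Under the hypothesis of Corollary 2(b), the upper bound in (6) gives $\|F-F^\circ\|^2\le CsM^{-2\beta}$. There we also have $\log n\le Cd$ and $d\ell\le Cn$, and Theorem 3 gives the result. ∎

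**Verification of the example in Section 4.2.** Each $X_j$ is uniform, so $\operatorname{Var}f_j(X_j)=\|f_j\|_2^2$. On $J\cup J'$ write $Z=Z'+C_{\min}^{1/2}W$, where $W$ is standard Gaussian and independent of the Gaussian vector $Z'$. Given $(Z',W_{J'})$, the $X_j$ with $j\in J$ are independent. The middle term of (6) is therefore at least $\sum_{j\in J}\mathbb E\operatorname{Var}(f_j(X_j)\mid Z_j')$. Expansion in Hermite polynomials gives $\operatorname{Var}\mathbb E(f_j(X_j)\mid Z_j')\le(1-C_{\min})\|f_j\|_2^2$, which proves the lower bound.

The upper bound is due to Guo and Zhang (2022). In the Hermite expansion, the terms of degree $k$ have as their correlation matrix the $k$th entrywise power of that of $Z_J$. By Schur's product inequality, its largest eigenvalue is at most $C_{\max}$. ∎

**Proof of Proposition 1.** We use two standard bounds for families $m_b=m_0+\sum_{k\le N}b_k\psi_k$, where $b\in\{0,1\}^N$ and the $\psi_k$ are orthogonal in $L_2(P)$; see Tsybakov (2009) and Rigollet and Tsybakov (2011).

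- By Assouad's lemma, if $c'/n\le\|\psi_k\|^2\le1/n$ for all $k$, then the minimax risk is at least $cN/n$.
- By Fano's inequality and the sparse Varshamov–Gilbert bound, if $N=p$, if $b$ has at most $s$ ones, and if $\|\psi_k\|^2=c'\log(ep/s)/n$ with $c'$ small, then the minimax risk is at least $cs\log(ep/s)/n$.

Let $a>0$ be a small constant. Let $\varphi\ne0$ be smooth, with compact support in $(0,1)$ and integral zero. We use three families.

First take $v(z)=z$, $m_0=\frac12$ and $\psi_j=a\{\log(ep/s)/n\}^{1/2}(x_j-\frac12)$. The condition $s^2\log(ep/s)\le n$ keeps $m_b$ in $[0,1]$. This gives the term $s\log(ep/s)/n$.

Next let $M=\lceil n^{1/(2\gamma+1)}\rceil$, $F(x)=\frac34x_1$ and
$$
v_b(z)=\tfrac34z+aM^{-\gamma}\sum_{k\le M}b_k\,\varphi(Mz-k+1).
$$
For small $a$, the function $v_b$ lies in $\Sigma(\gamma,L)$ and has slopes in $[\frac12,1]$. As a function of $x_1$, the regression function $m_b=v_b^{-1}\circ F$ maps each bin to itself. It equals $x_1+\sum_kb_k\psi_k$, with $\psi_k$ supported on bin $k$. The substitution $x_1=\frac43v_b(z)$ shows that $\|\psi_k\|^2\asymp a^2M^{-2\gamma-1}$. This gives the term $M/n\asymp n^{-2\gamma/(2\gamma+1)}$.

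Finally, let $M=\lceil n^{1/(2\beta+1)}\rceil$, $v(z)=z$, $m_0=\frac12$ and $\psi_{jk}=aM^{-\beta}\varphi(Mx_j-k+1)$ for $j\le s$, $k\le M$. The components lie in $\Sigma(\beta,L)$, and $sM^{-\beta}\le1$ keeps $m_b$ in $[0,1]$. This gives the term $sM/n$.

The largest of the applicable terms is at least a third of their sum. ∎

## References

Agarwal, A., Kakade, S., Karampatziakis, N., Song, L. and Valiant, G. (2014). Least squares revisited: scalable approaches for multi-class prediction. *ICML*.

Alquier, P. and Biau, G. (2013). Sparse single-index model. *J. Mach. Learn. Res.* 14.

Balabdaoui, F., Durot, C. and Jankowski, H. (2019). Least squares estimation in the monotone single index model. *Bernoulli* 25.

Breiman, L. and Friedman, J. (1985). Estimating optimal transformations for multiple regression and correlation. *J. Amer. Statist. Assoc.* 80.

Candès, E., Romberg, J. and Tao, T. (2006). Stable signal recovery from incomplete and inaccurate measurements. *Comm. Pure Appl. Math.* 59.

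Dai, R., Song, H., Barber, R. F. and Raskutti, G. (2022). Convergence guarantee for the sparse monotone single index model. *Electron. J. Stat.* 16.

Diakonikolas, I., Diakonikolas, J., Kane, D., Wang, P. and Zarifis, N. (2023). Information-computation tradeoffs for learning margin halfspaces with random classification noise. *COLT*.

Gaïffas, S. and Lecué, G. (2007). Optimal rates and adaptation in the single-index model using aggregation. *Electron. J. Stat.* 1.

Gollakota, A., Gopalan, P., Klivans, A. and Stavropoulos, K. (2023). Agnostically learning single-index models using omnipredictors. *NeurIPS*.

Guo, Z. and Zhang, C.-H. (2022). Extreme eigenvalues of nonlinear correlation matrices with applications to additive models. *Stochastic Process. Appl.* 150.

Horowitz, J. and Mammen, E. (2007). Rate-optimal estimation for a general class of nonparametric regression models with unknown link functions. *Ann. Statist.* 35.

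Hristache, M., Juditsky, A. and Spokoiny, V. (2001). Direct estimation of the index coefficient in a single-index model. *Ann. Statist.* 29.

Hu, L., Tian, K. and Yang, C. (2025). Omnipredicting single-index models with multi-index models. *STOC*.

Kakade, S., Kalai, A., Kanade, V. and Shamir, O. (2011). Efficient learning of generalized linear and single index models with isotonic regression. *NeurIPS*.

Kalai, A. and Sastry, R. (2009). The Isotron algorithm: high-dimensional isotonic regression. *COLT*.

Koltchinskii, V. and Yuan, M. (2010). Sparsity in multiple kernel learning. *Ann. Statist.* 38.

Lanteri, A., Maggioni, M. and Vigogna, S. (2022). Conditional regression for single-index models. *Bernoulli* 28.

Liang, T., Rakhlin, A. and Sridharan, K. (2015). Learning with square loss: localization through offset Rademacher complexity. *COLT*.

Meir, R. and Zhang, T. (2003). Generalization error bounds for Bayesian mixture algorithms. *J. Mach. Learn. Res.* 4.

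Nesterov, Y. (2000). Squared functional systems and optimization problems. In *High Performance Optimization*. Kluwer.

Okoroafor, P., Kleinberg, R. and Kim, M. P. (2025). Near-optimal algorithms for omniprediction. *FOCS*.

Plan, Y. and Vershynin, R. (2016). The generalized lasso with non-linear observations. *IEEE Trans. Inform. Theory* 62.

Raskutti, G., Wainwright, M. and Yu, B. (2012). Minimax-optimal rates for sparse additive models over kernel classes via convex programming. *J. Mach. Learn. Res.* 13.

Ravikumar, P., Lafferty, J., Liu, H. and Wasserman, L. (2009). Sparse additive models. *J. R. Stat. Soc. B* 71. arXiv:0711.4555.

Rigollet, P. and Tsybakov, A. (2011). Exponential screening and optimal rates of sparse estimation. *Ann. Statist.* 39.

Tsybakov, A. (2009). *Introduction to Nonparametric Estimation*. Springer.

Zhang, T. (2010). Analysis of multi-stage convex relaxation for sparse regularization. *J. Mach. Learn. Res.* 11.

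Zhang, Y., Wainwright, M. and Jordan, M. (2014). Lower bounds on the performance of polynomial-time algorithms for sparse linear regression. *COLT*.
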